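\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\thd}{\mathrm{Th}(\D)}
\newcommand{\init}{\mathbf{init}}
\newcommand{\fin}{\mathbf{end}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\tgt}{\operatorname{tgt}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}

\title{One Hidden Register Makes Weighted Trace Equivalence Undecidable
over an $\omega$-Categorical Data Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A data automaton with hidden variables cannot, in general, be
complemented. The main alternative is to compare automata by counting
their runs. This gives decision procedures over equality, dense order
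and the random graph, and the ascending chain conjecture would extend
them to every $\omega$-categorical data domain with a decidable theory.
We prove that no such extension exists, by any method. We construct a
domain of this kind over which equivalence of weighted automata with one
hidden register is undecidable, for every field of weights. The same
holds for multiplicity equivalence and for equivalence of probabilistic
automata. On the positive side, equivalence is decidable over all such
domains when a run can spread to only boundedly many configurations
within each strongly connected component.
\end{abstract}

\section{Introduction}

This paper concerns the comparison of two infinite-state systems whose
variables are not all visible in their traces. The input consists of two
automata $A$ and $B$ that read sequences of events and data values and
keep further data values in \emph{hidden variables}, or registers. Their
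rules carry weights, and the weight of a trace is the total weight of
its accepting runs. The \emph{trace equivalence} problem asks whether
$A$ and $B$ give the same weight to every trace. Typical weights are
probabilities, or the constant $1$, in which case runs are counted.

Hidden variables are the obstacle identified by Iosif, Rogalewicz and
Vojnar~\cite{irv}. They show that a data automaton whose variables are
all observable can be complemented, over any first-order theory. Trace
inclusion then reduces to emptiness, which they attack by abstraction
refinement. They also point out that the reduction breaks down as soon as
the observer has variables of its own.

Much of the theory of such automata is developed over data domains that
are $\omega$-categorical and have a decidable first-order theory. We
call these domains \emph{tame}. Examples are $(\mathbb{N},=)$,
$(\mathbb{Q},<)$, the random graph and vector spaces over a finite
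field. Over a tame domain, there are only finitely many inequivalent
predicates in a given set of variables. So emptiness is decidable, and
with it the inclusion problem of~\cite{irv}.

With hidden variables, inclusion is undecidable already over
$(\mathbb{N},=)$~\cite{nsv}. Weighted equivalence behaves much better.
Boja\'nczyk, Fijalkow, Klin and Moerman~\cite{bfkm} decide it over
$(\mathbb{N},=)$ and $(\mathbb{Q},<)$, with any number of registers, and
derive algorithms for unambiguous automata. They leave the other domains
open. They also conjecture an ascending chain property, which would make
weighted equivalence decidable over every tame domain, just like
emptiness.

The main result of this paper (Theorem~\ref{thm:main}) settles this
general question negatively. There is a single tame domain, in a finite
relational signature, over which the following problems are undecidable
for automata with one hidden variable:
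\begin{itemize}
\item equivalence of weighted automata, over every field;
\item multiplicity equivalence of nondeterministic automata;
\item equivalence of probabilistic automata.
\end{itemize}
The automata are weighted one-register automata in exactly the sense
of~\cite{bfkm}. Since inequivalence is semi-decidable, no sound and
effective proof system can certify all equivalent pairs, whatever
invariants or refinement strategy it uses.

The result follows from a realization theorem
(Theorem~\ref{thm:realize}). For \emph{every} language
$L\subseteq\{0,1\}^*$, there is an $\omega$-categorical domain over
which one fixed three-state automaton recognizes $L$, once the data
values are erased. The theory of the domain is decidable whenever $L$
is. We also prove a positive result (Theorem~\ref{thm:layered}), which
shows that unbounded branching inside a loop is needed for
undecidability.

\subsection{Overview}

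The usual encodings of the halting problem do not work over a tame
domain. Any single run can be replaced by a short one with the same
effect, and so can any fixed number of simultaneous runs. A hard
instance must therefore rely on cancellation among unboundedly many
runs.

Our automaton stores a \emph{token} $x$. Each input value is an
\emph{operator}, which either discards $x$ or replaces it by two new
tokens, with weight $+1$ or $-1$. After $n$ operators, the runs hold a
signed sum of at most $2^n$ tokens. We design the domain so that this
sum is always zero or the sum of a \emph{block}: a distinguished set of
$2^n$ tokens, labeled by the sequence $\lambda$ of events read so far. A
final operator may turn the block into the weight $1$, but only if
$\lambda\in L$. The label belongs to the block as a whole, and a few
tokens of a large block do not reveal it. This is what makes the
construction compatible with $\omega$-categoricity.

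The price is that blocks with different labels must share tokens.
Suppose that an operator maps a block $S$ to a block twice as large, and
that an unrelated block $S'$ shares a token $x$ with $S$. The run
holding $x$ cannot know which block it belongs to, so it proceeds in
both cases. We repair this by letting the operator send a second token
of $S'$ to the \emph{negative} of the image of $x$, and the remaining
tokens of $S'$ to zero. Then $S'$ is mapped to zero.

Such repairs must be possible for all blocks at once.
Section~\ref{sec:blocks} shows that they are, provided that the blocks
overlap sparsely. Section~\ref{sec:domain} uses this to amalgamate
finite systems of blocks and operators into the required domain.
Operators always move tokens upwards along a linear order, which
prevents finitely many of them from generating infinitely many tokens.

\subsection{Related Work}

Equivalence of finite weighted automata over a field is decidable by the
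work of Sch\"utzenberger~\cite{schutz}; see~\cite{tzeng} for the
probabilistic case. Register automata originate in~\cite{kf}, and their
theory over general domains in~\cite{bkl}. Inclusion of unambiguous
register automata was studied in~\cite{mq,bc}.

The closest work is~\cite{bfkm}, which lifts Sch\"utzenberger's argument
to registers by bounding chains of automorphism-invariant subspaces.
Ghosh and Lasota~\cite{gl} decide equivalence under a well-quasi-order
assumption on the domain. Yang, Boja\'nczyk and Klin~\cite{ybk} bound
such chains for the random graph and two classes of structures that
contain it. They list the ascending chain question, which goes back to
Camina and Evans~\cite{ce}, as open. Our domain answers that question
negatively as well (Remark~\ref{rem:acc}). An infinite chain, however,
only defeats one algorithm. To exclude all algorithms, we make an
automaton generate the chain and control what it can observe at each
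step.

The sparsity condition of Section~\ref{sec:blocks} is an instance of
Hrushovski's predimension construction~\cite{hrushovski}; see
also~\cite{evans,ehn}. Lemma~\ref{lem:sparse} and the passage to the
limit are standard parts of that method, and we prove them for
completeness. The counting step in Lemma~\ref{lem:cancel} is the
unique-neighbor argument known from expander codes~\cite{ss}. What we
add is the layer of operators and its amalgamation by cancellation.

\section{Preliminary Definitions}

A \emph{data domain} $\D$ is a countably infinite relational structure,
and $\thd$ is its first-order theory. By the Ryll-Nardzewski theorem
\cite[Thm.~7.3.1]{hodges}, $\D$ is $\omega$-categorical if and only if
its automorphism group has finitely many orbits on $\D^k$, for each $k$.
We use only this characterization. The domain is \emph{tame} if it is
$\omega$-categorical and $\thd$ is decidable. For a ring $\K$ and a set
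$X$, we write $\K[X]$ for the module of finite formal linear
combinations of elements of $X$.

\subsubsection{Weighted Data Automata.}

A \emph{weighted data automaton} (WDA) over $\D$, with weights in a
commutative ring $\K$, consists of:
\begin{itemize}
\item a finite set $\Sigma$ of events and a finite set $\vec{y}$ of
observable variables;
\item a finite set $Q$ of states, each with a finite set $\vec{x}_q$ of
hidden variables;
\item an initial state $\iota$ with $\vec{x}_\iota=\emptyset$, and a set
$F\subseteq Q\setminus\{\iota\}$ of final states;
\item a finite set of rules $q\xrightarrow{\sigma,\,\phi,\,c}r$, where
$\sigma\in\Sigma$, $c\in\K$, and
$\phi(\vec{x}_q,\vec{y},\vec{x}'_r)$ is a first-order formula.
\end{itemize}
As in~\cite{bfkm}, all automata are \emph{non-guessing}: for any values
of $\vec{x}_q$ and $\vec{y}$, only finitely many values of $\vec{x}'_r$
satisfy $\phi$. A guard that compares consecutive observable values, as
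in~\cite{irv}, is expressed by storing a copy of $\vec{y}$.

A \emph{configuration} is a state $q$ together with a valuation of
$\vec{x}_q$. We write $C$ for the set of configurations. A \emph{trace}
is a finite word over $\Sigma\times\D^{\vec{y}}$. A \emph{run} on a
trace takes, for each letter, one rule with the matching event and a
next configuration that satisfies its formula. The weight of a run is
the product of the weights of its rules. The weight $A(w)$ of a trace
$w$ is the sum of the weights of the runs on $w$ from $\iota$ to a final
state.

Each trace $w$ defines a linear map $T_w$ on $\K[C]$. It sends a
configuration to the weighted sum of the endpoints of the runs on $w$
that start there. We put $v_w=T_w(\iota)$.

\subsubsection{Trace Equivalence.}

Two WDA are \emph{equivalent} if $A(w)=B(w)$ for all traces $w$. The
\emph{zeroness} problem asks whether $A(w)=0$ for all $w$. Equivalence
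reduces to zeroness: take the disjoint union of $A$ and $B$, with a new
initial state that copies the rules leaving the two old initial states,
and negate the weights of the copies that come from $B$.

When $\K=\mathbb{Q}$ and all weights are $1$, we speak of
\emph{multiplicity equivalence}. A WDA is \emph{probabilistic} if its
weights are non-negative rationals and, for every configuration and
letter, the possible steps have total weight at most $1$. The missing
weight is the probability of rejecting.

\section{Sparse Block Structures}\label{sec:blocks}

A \emph{block structure} is a finite set $X$ of \emph{tokens} with a
family of subsets, called \emph{blocks}. Each block $S$ has a label
$\lambda\in\{0,1\}^*$ such that $|S|=2^{|\lambda|}$. A subset of $X$
inherits the blocks that it contains, with their labels. For
$Y\subseteq X$, define
\[
\delta(Y)=4|Y|-3\sum_{\text{blocks }S\subseteq Y}|S|\enspace.
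\]
Counting the contribution of each token and each block gives
\begin{equation}\label{eq:submod}
\delta(Y\cup Z)+\delta(Y\cap Z)\leq\delta(Y)+\delta(Z)\enspace.
\end{equation}
We call $X$ \emph{sparse} if $|Y|<2^{\delta(Y)}$ for all $Y\subseteq X$.
Subsets of a sparse structure are sparse. A subset $Y$ is \emph{closed}
in $X$, written $Y\leq X$, if $\delta(Y)<\delta(Z)$ whenever
$Y\subsetneq Z\subseteq X$.

\begin{example}\label{ex:block}
A structure whose only block is its whole set of tokens is sparse.
Indeed, $\delta(Y)\geq|Y|$ holds for all its subsets.

Let $X=S\cup S'$ consist of two blocks of size $8$ that share one token.
Then $\delta(S)=8$ and $\delta(X)=12$. Adding only some of the missing
tokens to $S$ increases $\delta$ too, so $S\leq X$. $\blacksquare$
\end{example}

\begin{lemma}\label{lem:sparse}
The following hold for sparse block structures.
\begin{enumerate}
\item We have $\emptyset\leq X$. If $Y\leq X$ and $Z\subseteq X$, then
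$Y\cap Z\leq Z$. The relation $\leq$ is transitive.
\item Each $Y\subseteq X$ is contained in some $Z\leq X$ with
$|Z|<16^{|Y|}$.
\item Suppose that $X_1$ and $X_2$ induce the same structure on
$X_0=X_1\cap X_2$, and that $X_0$ is closed in both. Give
$X=X_1\cup X_2$ the blocks of $X_1$ and those of $X_2$. Then $X$ is
sparse, and $X_1,X_2\leq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Sparsity gives $\delta(Y)>0=\delta(\emptyset)$ for nonempty $Y$.
Next, let $Y\leq X$ and $Y\cap Z\subsetneq W\subseteq Z$. Then
$W\not\subseteq Y$ and $Y\cap W=Y\cap Z$, so (\ref{eq:submod}) gives
\[
\delta(W)-\delta(Y\cap Z)\geq\delta(Y\cup W)-\delta(Y)>0\enspace.
\]
Finally, let $Z\leq Y\leq X$ and $Z\subsetneq W\subseteq X$. Then
$\delta(Z)\leq\delta(Y\cap W)\leq\delta(W)$. One of the inclusions
$Z\subseteq Y\cap W\subseteq W$ is proper, and the corresponding
inequality is strict.

(2) Among the supersets of $Y$ with the least value of $\delta$, choose
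an inclusion-maximal one, $Z$. Then $Z\leq X$ and
$|Z|<2^{\delta(Z)}\leq2^{\delta(Y)}\leq16^{|Y|}$.

(3) A block of $X_2$ contained in $X_1$ lies in $X_0$. So $X$ induces
the original structure on $X_1$, and likewise on $X_2$. For
$Y\subseteq X$, put $Y_i=Y\cap X_i$. Then
\[
\delta(Y)=\delta(Y_1)+\delta(Y_2)-\delta(Y_0)\enspace.
\]
If $Y\not\subseteq X_1$, then $Y_0\subsetneq Y_2$. Since $Y_0\leq Y_2$
by (1), we get $\delta(Y)\geq\delta(Y_1)+1$. This shows $X_1\leq X$, and
$X_2\leq X$ follows by symmetry. If $Y$ is contained in neither $X_1$
nor $X_2$, then
\[
|Y|\leq|Y_1|+|Y_2|<2^{\delta(Y_1)}+2^{\delta(Y_2)}\leq2^{\delta(Y)}
\enspace.
\]
For all other $Y$, the required inequality holds by assumption. \qed
\end{proof}

The next lemma performs the repairs described in the overview. It
matters that the extension uses only old values, their negatives and
zero. This will keep the branching of the automaton bounded by two.

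\begin{lemma}\label{lem:cancel}
Let $Y\leq X$, and let $h$ be a map from $Y$ to an abelian group. Then
$h$ extends to a map on $X$, with values in
$\{0\}\cup h(Y)\cup(-h(Y))$, such that $\sum_{x\in S}h(x)=0$ for every
block $S\not\subseteq Y$.
\end{lemma}
\begin{proof}
Consider any nonempty family $\mathcal{F}$ of blocks, none of which is
contained in $Y$. Put $W=(\bigcup\mathcal{F})\setminus Y$ and
$m=\sum_{S\in\mathcal{F}}|S|$. Since $Y$ is closed,
\[
0<\delta(Y\cup W)-\delta(Y)\leq4|W|-3m\enspace.
\]
Let $p$ be the number of tokens of $W$ that belong to exactly one member
of $\mathcal{F}$. Then $m\geq p+2(|W|-p)$, and therefore
$p\geq2|W|-m>m/2$. So some $S\in\mathcal{F}$ has more than half of its
tokens outside $Y$ and outside all other members of $\mathcal{F}$.

Start with all blocks not contained in $Y$ and repeatedly remove such a
member. List the blocks as $S_1,\ldots,S_k$, in reverse order of
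removal. Then more than half of the tokens of $S_i$ lie outside
$Y\cup S_1\cup\dots\cup S_{i-1}$.

Extend $h$ to $S_1,\ldots,S_k$ in turn. When $S_i$ is reached, fewer
than half of its tokens have a value. Pair each such token $x$ with a
distinct token $x^*\in S_i$ that has none, and set $h(x^*)=-h(x)$. Give
the remaining tokens of $S_i$ the value $0$. The sum over $S_i$ is now
zero, and later steps do not change it. At the end, give the value $0$
to all tokens that still have none. \qed
\end{proof}

\section{A Tame Domain with Undecidable Trace Equivalence}
\label{sec:domain}

Fix a language $L\subseteq\{0,1\}^*$. We define a class of finite
systems that depends on $L$, prove that it has small closures and
amalgamation, and take its limit as the data domain.

\subsection{Operator Systems}

\begin{definition}\label{def:system}
A \emph{system} $M$ has three disjoint finite sets of elements:
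\begin{enumerate}
\item \emph{Levels}, which are linearly ordered.
\item \emph{Tokens}, which are divided into sparse, possibly empty,
block structures $X_t$, one for each level $t$.
\item \emph{Operators}. Each operator $a$ has a \emph{kind} in
$\{0,1,\fin\}$, a source level $\src(a)$, and a map $h_a$ defined on
$X_{\src(a)}$.
\end{enumerate}
An operator of kind $0$ or $1$ also has a target level
$\tgt(a)>\src(a)$. Its map takes values in $\Z[X_{\tgt(a)}]$, and each
value is $0$ or $\pm(z+z')$ for two distinct tokens $z,z'$. For an
operator of kind $\fin$, the map takes values in
$\{-1,0,1\}\subseteq\Z$.

For each operator $a$ and each block $S\subseteq X_{\src(a)}$, with
label $\lambda$, the sum $h_a[S]=\sum_{x\in S}h_a(x)$ must satisfy one
of the following:
\begin{description}
\item[(B1)] $h_a[S]=0$;
\item[(B2)] $a$ has kind $\sigma\in\{0,1\}$, and
$h_a[S]=\sum_{z\in S'}z$ for a block $S'\subseteq X_{\tgt(a)}$ with
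label $\lambda\sigma$;
\item[(B3)] $a$ has kind $\fin$, $\lambda\in L$, and $h_a[S]=1$.
\end{description}
\end{definition}

We write $|M|$ for the number of elements of $M$, and use superscripts
to indicate the system. Since a block with label $\lambda$ has
$2^{|\lambda|}$ tokens, there are finitely many systems of each size, up
to isomorphism. They can be listed effectively if $L$ is decidable.

A system $M$ is a \emph{closed subsystem} of $N$, written $M\leq N$, if:
\begin{itemize}
\item the levels of $M$ form a suborder of the levels of $N$;
\item for each level $t$ of $M$, we have $X^M_t\leq X^N_t$, with the
inherited blocks;
\item each operator $a$ of $M$ is an operator of $N$ with the same kind,
source and target, and $h^M_a$ is the restriction of $h^N_a$.
\end{itemize}
By Lemma~\ref{lem:sparse}(1), this relation is transitive. Moreover, if
$M,M'\leq N$ and all elements of $M$ belong to $M'$, then $M\leq M'$.
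The empty system is closed in every system.

\begin{example}\label{ex:witness}
Let $\lambda=\sigma_1\ldots\sigma_n$. The system $M_\lambda$ has the
levels $0<\dots<n$. Level $i$ holds the tokens $x_u$, for
$u\in\{0,1\}^i$. They form a single block with label
$\sigma_1\ldots\sigma_i$, which is sparse by Example~\ref{ex:block}. For
$1\leq i\leq n$, an operator $a_i$ of kind $\sigma_i$ leads from level
$i-1$ to level $i$, with $h_{a_i}(x_u)=x_{u0}+x_{u1}$. If
$\lambda\in L$, there is also an operator $a_{n+1}$ of kind $\fin$ with
source $n$. It maps one token to $1$ and all others to $0$.
$\blacksquare$
\end{example}

\begin{lemma}\label{lem:closure}
There is a computable function $\beta$ such that any set of at most $k$
elements of a system $N$ is contained in some $M\leq N$ with
$|M|\leq\beta(k)$.
\end{lemma}
\begin{proof}
The operators of $M$ are the given operators. Its levels are the given
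levels, the levels of the given tokens, and the sources and targets of
the given operators. There are at most $2k$ of them.

Choose the sets $X^M_t$ in increasing order of $t$. Let $Y_t$ contain
the given tokens of level $t$. Add to it all tokens that occur in
$h_a(x)$, where $a$ is a given operator with target $t$ and
$x\in X^M_{\src(a)}$. The latter set has already been chosen, because
$\src(a)<t$. By Lemma~\ref{lem:sparse}(2), there is $X^M_t\leq X^N_t$
that contains $Y_t$ and has fewer than $16^{|Y_t|}$ tokens.

If each earlier level has at most $c$ tokens, then $|Y_t|\leq k+2kc$.
Iterating this estimate $2k$ times gives a computable bound on $|M|$.

It remains to see that $M$ is a system. Conditions (B1) and (B3) are
inherited from $N$. Suppose that (B2) holds in $N$ for an operator $a$
and a block $S$ of $M$. Every token of the resulting block $S'$ occurs
in $h_a(x)$ for some $x\in S$. So $S'$ is a block of $M$, and (B2) holds
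in $M$. \qed
\end{proof}

\begin{lemma}\label{lem:amalg}
Let $M_0\leq M_1$ and $M_0\leq M_2$, where the common elements of $M_1$
and $M_2$ are exactly those of $M_0$. Then there is a system $M$ with
$M_1,M_2\leq M$.
\end{lemma}
\begin{proof}
The elements of $M$ are those of $M_1$ and $M_2$. The two orders on
levels agree on $M_0$, so they have a common linear extension. Write
$X^i_t$ for $X^{M_i}_t$, taken to be empty when $t$ is not a level of
$M_i$. Put $X_t=X^1_t\cup X^2_t$, with the blocks of the two parts. By
Lemma~\ref{lem:sparse}(3), $X_t$ is sparse and both parts are closed in
it.

It remains to define $h_a$ on the whole of $X_t$, where $t=\src(a)$.
\begin{itemize}
\item Suppose that $a$ belongs to $M_0$. Its maps in $M_1$ and $M_2$
agree on $X^0_t$, and we take their union. Each block of $X_t$ is a
block of $M_1$ or of $M_2$, so it still satisfies one of (B1)--(B3).
\item Suppose that $a$ belongs to $M_i$ only. Extend $h^{M_i}_a$ from
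$X^i_t\leq X_t$ by Lemma~\ref{lem:cancel}. The new values have the form
required by Definition~\ref{def:system}, because that form includes $0$
and is preserved by negation. Blocks contained in $X^i_t$ satisfy the
same condition as in $M_i$. All other blocks satisfy (B1).
\end{itemize}
Thus $M$ is a system, and $M_1,M_2\leq M$ by construction. \qed
\end{proof}

\subsection{The Data Domain}

Consider a chain of systems $N_0\leq N_1\leq\cdots$ with union $\N$.
Write $M\leq\N$ if $M\leq N_i$ for some $i$. We choose the chain so that
the following \emph{extension property} holds:
\begin{description}
\item[(E)] If $M\leq\N$ and $M\leq M'$, then there is an isomorphism
from $M'$ onto some $M''\leq\N$ that is the identity on $M$.
\end{description}
To do so, start with the empty system. Each $N_i$ has finitely many
closed subsystems $M$, and each of these has countably many extensions
$M'$, up to isomorphism over $M$. Schedule these requirements so that
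each is eventually treated. To treat $(M,M')$ at a stage $j\geq i$,
rename the elements of $M'\setminus M$ apart from $N_j$, and let
$N_{j+1}$ be the system that Lemma~\ref{lem:amalg} gives for
$M\leq N_j$ and $M\leq M'$.

Applying (E) to the empty system shows that every system has a closed
copy in $\N$. In particular, $\N$ is countably infinite.

The domain $\D_L$ has the elements of $\N$ as its universe, and the
following seven relations:
\begin{itemize}
\item $I(x)$ holds if $\{x\}$ is a block. Its label is then the empty
word.
\item For $\sigma\in\{0,1\}$ and $c\in\{-1,1\}$, $R^c_\sigma(x,a,z)$
holds if $a$ is an operator of kind $\sigma$, $x\in X_{\src(a)}$, and
the token $z$ has coefficient $c$ in $h_a(x)$.
\item For $c\in\{-1,1\}$, $E^c(x,a)$ holds if $a$ is an operator of kind
$\fin$, $x\in X_{\src(a)}$, and $h_a(x)=c$.
\end{itemize}

\begin{lemma}\label{lem:tame}
The domain $\D_L$ is $\omega$-categorical. If $L$ is decidable, then
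$\D_L$ is tame.
\end{lemma}
\begin{proof}
Let $g$ be an isomorphism between $M\leq\N$ and $M'\leq\N$. Any element
of $\N$ lies in some $N_i$ with $M\leq N_i$. By (E), applied to a copy
of $N_i$ over $M'$, the map $g$ extends to an isomorphism from $N_i$
onto a closed subsystem of $\N$. The same holds for $g^{-1}$.
Alternating these two steps extends $g$ to an automorphism of $\N$,
which is also an automorphism of $\D_L$.

By Lemma~\ref{lem:closure}, each $k$-tuple lies in some $M\leq\N$ with
$|M|\leq\beta(k)$. Up to isomorphism, there are finitely many such
systems with a distinguished $k$-tuple. Tuples with isomorphic
surrounding systems are in the same orbit, by the previous paragraph.
Hence $\D_L$ is $\omega$-categorical.

Now let $L$ be decidable. We decide whether $\D_L\models\phi(\vec{d})$,
given a description of a system $M\leq\N$ that contains $\vec{d}$, by
recursion on $\phi$. Atomic formulae are evaluated in $M$, and Boolean
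connectives are immediate.

For $\phi=\exists z\,.\,\psi$, list, up to isomorphism over $M$, all
systems $M'\geq M$ with $|M'|\leq\beta(|M|+1)$. Answer positively if the
recursive call for $\psi(\vec{d},e)$ and $M'$ succeeds for some listed
$M'$ and some $e\in M'$. A positive answer is correct, because (E)
provides a closed copy of $M'$ over $M$. Conversely, let $e$ be a
witness in $\D_L$. Lemma~\ref{lem:closure} gives $M'\leq\N$ that
contains $M$ and $e$ and obeys the size bound. Then $M\leq M'$, so this
extension is on the list.

Starting from the empty system, we can decide every sentence. \qed
\end{proof}

\subsection{The Automaton}

The automaton $U$ does not depend on $L$. It has the events
$\{\init,0,1,\fin\}$, one observable variable $y$, and three states
$\iota,p,f$, of which $f$ is final. Only $p$ has a hidden variable,
called $x$. The weights are integers. For $\sigma\in\{0,1\}$ and
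$c\in\{-1,1\}$, the rules are
\[
\iota\xrightarrow{\init,\ I(y)\wedge x'=y,\ 1}p\enspace,\qquad
p\xrightarrow{\sigma,\ R^c_\sigma(x,y,x'),\ c}p\enspace,\qquad
p\xrightarrow{\fin,\ E^c(x,y),\ c}f\enspace.
\]
Over $\D_L$, each configuration has at most two steps on any letter,
counting all rules together. So $U$ is non-guessing.

\begin{theorem}\label{thm:realize}
Let $L\subseteq\{0,1\}^*$ be arbitrary. Over the $\omega$-categorical
domain $\D_L$, the automaton $U$ gives every trace the weight $0$ or
$1$. The event sequences of the traces of weight $1$ are exactly the
words $\init\,\lambda\,\fin$ with $\lambda\in L$.
\end{theorem}
\begin{proof}
An accepting run can only read an event sequence of the form
$\init\,\lambda\,\fin$ with $\lambda\in\{0,1\}^*$. We claim that, for
every trace $w$ with the event sequence $\init\,\lambda$,
\begin{equation}\label{eq:inv}
v_w=0\quad\text{or}\quad v_w=\sum_{x\in S}(p,x)
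\text{ for a block $S$ with label $\lambda$}\enspace.
\end{equation}
For the empty word $\lambda$, this is the definition of $I$. For the
induction step, suppose that $v_w$ is the sum of a block $S$, and that
the next letter is $(\sigma,a)$. Unless $a$ is an operator of kind
$\sigma$ whose source is the level of $S$, no token of $S$ has a step,
and the new vector is zero. Otherwise, the coefficient of $(p,z)$ in the
new vector is the coefficient of $z$ in $h_a[S]$. Then (B1) or (B2)
gives (\ref{eq:inv}).

In the same way, a last letter $(\fin,a)$ produces the weight $0$ or
$h_a[S]$. By (B1) and (B3), this weight is $0$ or $1$, and it can be $1$
only if $\lambda\in L$.

Conversely, let $\lambda=\sigma_1\ldots\sigma_n\in L$. Take a closed
copy in $\N$ of the system $M_\lambda$ from Example~\ref{ex:witness}.
The trace
$(\init,x_\varepsilon)(\sigma_1,a_1)\ldots(\sigma_n,a_n)(\fin,a_{n+1})$
has weight~$1$. \qed
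\end{proof}

A suitable choice of $L$ now gives the main result.

\begin{theorem}\label{thm:main}
There is an $\omega$-categorical domain $\D$, with a finite relational
signature and a decidable theory, over which the following problems are
undecidable for automata with one observable and one hidden variable:
\begin{enumerate}
\item zeroness, and hence equivalence, over any fixed field, already
with the weights $\pm1$;
\item multiplicity equivalence;
\item equivalence of probabilistic automata, already when all weights
are $1/2$.
\end{enumerate}
With the stated weights, all these problems are $\Pi^0_1$-complete.
\end{theorem}

In particular, the length of a shortest trace that distinguishes two
automata over $\D$ has no computable bound.

\subsection{Proof of Theorem \ref{thm:main}}

Let $L$ consist of the words $1^e0^t$ such that the $e$-th Turing
machine halts on the empty input within $t$ steps. This language is
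decidable, so $\D=\D_L$ is tame by Lemma~\ref{lem:tame}.

(1) Given $e$, let $U_e$ be the product of $U$ with a deterministic
finite automaton for the event language $\init\,1^e\,0^*\,\fin$. By
Theorem~\ref{thm:realize}, $U_e$ gives every trace the integer weight
$0$ or $1$, and the weight $1$ occurs if and only if the $e$-th machine
halts. Reading the weights in a field maps $0$ and $1$ to distinct
elements. So, over any field, $U_e$ is zero if and only if the machine
does not halt.

(2) Extend the states of $U_e$ by a sign, which is initially positive
and is flipped by each rule of weight $-1$. Then replace all weights
by~$1$. Let $U_e^+$ accept in the final states with a positive sign, and
let $U_e^-$ accept in those with a negative sign. For every trace $w$,
\[
U_e(w)=U_e^+(w)-U_e^-(w)\enspace.
\]
So $U_e^+$ and $U_e^-$ are multiplicity equivalent if and only if the
machine does not halt.

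(3) Give all rules of $U_e^+$ and $U_e^-$ the weight $1/2$. Each
configuration has at most two steps on any letter, so both automata
become probabilistic. The weight of a trace $w$ is multiplied by
$2^{-|w|}$ in both, which does not affect equivalence.

This proves $\Pi^0_1$-hardness. In each case the weights lie in a prime
field, which is computable. Membership in $\Pi^0_1$ therefore follows
from Lemma~\ref{lem:queries} below, which decides whether a
counterexample of bounded length exists. \qed

\section{Deciding Equivalence of Layered Automata}\label{sec:layered}

The automaton $U$ branches inside a loop and can reach unboundedly many
configurations without leaving it. We show that this feature cannot be
avoided. In this section, $\D$ is any tame domain and $\K$ is a
computable field.

For a WDA $A$, let $V_n=\spn\{v_w : |w|\leq n\}$. We use the
forward-space method of~\cite{schutz,bfkm}, in a form that needs only
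queries to $\thd$. Consider the following statements:
\begin{description}
\item[$\mathit{Cex}(n)$:] some trace of length at most $n$ has nonzero
weight.
\item[$\mathit{Closed}(n,m)$:] for every trace $w$ of length $n+1$,
there are traces $u_1,\ldots,u_m$ of length at most $n$ such that
$v_w\in\spn\{v_{u_1},\ldots,v_{u_m}\}$.
\end{description}

\begin{lemma}\label{lem:queries}
The statements $\mathit{Cex}(n)$ and $\mathit{Closed}(n,m)$ are
decidable, given $A$, $n$ and $m$.
\end{lemma}
\begin{proof}
The number of successors under a rule depends only on the orbit of the
values of $\vec{x}_q$ and $\vec{y}$. It is therefore bounded, and we can
find a bound by querying $\thd$ for $1,2,\ldots$ in turn. This gives a
computable bound on the number of runs on a trace of a given length.

Fix the event sequences of a tuple of traces. A \emph{pattern} of the
tuple lists, for each trace, the rule sequences of its runs from
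$\iota$, with one entry per run. It also records which entries end in
the same configuration. There are finitely many candidate patterns, and
we can list them.

Having a given pattern is a first-order property of the data values. The
formula asserts that the listed runs exist, that they are distinct, that
there are no others, and that their endpoints coincide exactly as
recorded. A pattern determines the weights of the traces and the linear
dependencies among their vectors, and both can be computed from it.
Taking finite conjunctions and disjunctions over event sequences and
patterns, we write each of the two statements as a first-order sentence.
\qed
\end{proof}

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Statex {\bf input}: a WDA $A$ over $\D$ and $\K$
\Statex {\bf output}: true if $A$ is zero, and false otherwise
\For{$m=0,1,2,\ldots$}
\If{$\mathit{Cex}(m)$} \Return false \EndIf
\If{$\mathit{Closed}(n,m)$ for some $n\leq m$} \Return true \EndIf
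\EndFor
\end{algorithmic}
\caption{Zeroness Semi-algorithm}\label{alg:zero}
\end{algorithm}

\begin{lemma}\label{lem:alg}
Every answer of Algorithm~\ref{alg:zero} is correct. The algorithm
terminates if $A$ is nonzero, or if $V_{n+1}=V_n$ for some $n$.
\end{lemma}
\begin{proof}
The answer false is clearly correct. If $\mathit{Closed}(n,m)$ holds,
then $V_{n+1}=V_n$. So $V_n$ is preserved by every letter and contains
every $v_w$. If, moreover, no trace of length at most $n$ has nonzero
weight, then $A$ is zero by linearity.

If $A$ is nonzero, $\mathit{Cex}(m)$ holds for large $m$. If
$V_{n+1}=V_n$, then each $v_w$ with $|w|=n+1$ is a finite combination of
vectors of shorter traces. The number of vectors needed depends only on
the orbit of $w$. There are finitely many orbits, so
$\mathit{Closed}(n,m)$ holds for large $m$. \qed
\end{proof}

\begin{remark}\label{rem:acc}
The spaces $V_n$ are invariant under the automorphisms of $\D$. This is
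why the ascending chain conjecture of~\cite{bfkm} would imply
decidability over all tame domains.

For $U$ over $\D_L$, the chain grows strictly over every field. By the
counting argument of Lemma~\ref{lem:cancel}, with $Y=\emptyset$, every
finite nonempty family of blocks has a token that lies in exactly one of
its members. So the sums of distinct blocks are linearly independent. By
(\ref{eq:inv}), the projection of $V_n$ onto the state $p$ is spanned by
blocks whose labels are shorter than $n$. By Example~\ref{ex:witness},
the projection of $V_{n+1}$ contains a block whose label has length $n$.
These projections form an infinite ascending chain of invariant
subspaces of $\K[\D_L]$.
\end{remark}

\begin{definition}\label{def:layered}
A WDA is \emph{layered} if there are a partition of its states into
layers $Q_1,\ldots,Q_h$ and a number $b$ such that:
\begin{enumerate}
\item rules lead from $Q_i$ to $Q_j$ only if $i\leq j$; and
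\item from any configuration and on any trace, at most $b$
configurations of the same layer are reachable.
\end{enumerate}
\end{definition}

\begin{example}
An automaton that stores only the last observable values is layered,
with $b=|Q|$. So is any automaton that is deterministic within each
strongly connected component of its control graph. Such an automaton may
have unboundedly many runs. For instance, it may choose a position,
store the value found there and check that this value does not occur
again. It then counts the distinct values of a trace. $\blacksquare$
\end{example}

\begin{theorem}\label{thm:layered}
Over every tame domain and every computable field, equivalence of
layered WDA is decidable.
\end{theorem}
\begin{proof}
The reduction to zeroness preserves being layered, since the new initial
state can form a first layer. By Lemma~\ref{lem:alg}, it suffices to
show that the chain $V_n$ of a layered automaton stabilizes.

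Call a set of vectors \emph{orbit-finite} if it is a finite union of
orbits of the automorphism group. For such a set $Z$, put
\[
Z_n=\{T_w(z) : z\in Z,\ |w|\leq n\}\enspace,\qquad
Z_\infty=\bigcup_n Z_n\enspace.
\]
Each vector involves finitely many data values, so each $Z_n$ is again
orbit-finite, by $\omega$-categoricity. We prove the following claim by
downward induction on $i$:
\begin{quote}
If $Z$ is orbit-finite and its vectors involve only the layers
$Q_i,\ldots,Q_h$, then $Z_\infty\subseteq\spn Z_n$ for some $n$.
\end{quote}
The case $i=1$, $Z=\{\iota\}$ gives the theorem. For $i=h+1$, all
vectors of $Z$ are zero and there is nothing to prove.

Let $i\leq h$, and let $\pi$ be the projection onto the configurations
of layer $Q_i$. There is a number $s$ such that each vector of $Z$ has
at most $s$ nonzero coefficients. By Definition~\ref{def:layered},
$\pi(v)$ has at most $bs$ nonzero coefficients for each $v\in Z_\infty$.
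Sets of at most $bs$ configurations fall into finitely many orbits.
Choose representatives $C_1,\ldots,C_r$ and define
\[
W_{j,n}=\spn\bigl(\pi(Z_n)\cap\K[C_j]\bigr)\enspace.
\]
For each $j$, this is an ascending chain in a finite-dimensional space.
So there is $n$ such that $W_{j,n+1}=W_{j,n}$ for all $j$. For any
$v\in Z_{n+1}$, some automorphism moves $\pi(v)$ into some $\K[C_j]$.
Since $Z_n$ and $Z_{n+1}$ are invariant, it follows that
$\pi(v)=\pi(\hat v)$ for some $\hat v\in\spn Z_n$.

Choose one $v$ from each orbit of $Z_{n+1}$, and let $Z'$ be the union
of the orbits of the differences $v-\hat v$. Then $Z'$ is orbit-finite,
it involves only the layers after $Q_i$, and
\[
Z'\subseteq\spn Z_{n+1}\enspace,\qquad
Z_{n+1}\subseteq\spn(Z_n\cup Z')\enspace.
\]
By the second inclusion, $\spn(Z_n\cup Z'_\infty)$ is preserved by every
letter, so it contains $Z_\infty$. By the induction hypothesis and the
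first inclusion,
$Z'_\infty\subseteq\spn Z'_{n'}\subseteq\spn Z_{n+1+n'}$ for some $n'$.
Hence $Z_\infty\subseteq\spn Z_{n+1+n'}$, which proves the claim. \qed
\end{proof}

\section{Conclusions}

A decidable theory and $\omega$-categoricity suffice to decide emptiness
of data automata, and trace inclusion when the observer has no hidden
variables. We have shown that they do not suffice for weighted,
multiplicity or probabilistic equivalence, even with one hidden
register. Any general decidability theorem must therefore restrict
either the domain or the automata, as Theorem~\ref{thm:layered} does.

The domain of Theorem~\ref{thm:main} is built for this purpose, and the
register of $U$ receives values that are computed from its old value and
the input. The construction does not address automata whose registers
can only copy input values, nor domains that are homogeneous in a finite
relational signature. It also says nothing about unambiguous observers,
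since it relies on exponentially many runs.

\end{document}
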